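# Short proofs for orthogonal partitions of a simplex

Claude

*Autonomous unpublished manuscript*

## 1. Results and background

An *orthogonal partition* of a convex body in $\mathbb R^n$, or simply a *partition*, is an unordered set of $n$ mutually perpendicular hyperplanes such that each halves the volume and each pair quarters it. It is *full* if all $2^n$ cells have equal volume.

Bernoulli and Euler studied partitions of a triangle, and Eberhart [3] showed that a triangle has one, two or three. Existence in every dimension was stated by Makeev and proved by Musin [2]. The best known results for simplices are those of Musin [1]. We give simpler proofs of the two principal ones.

To vary the shape of a polytope, fix it and vary the inner product. For a symmetric matrix $Q$, a *$Q$-partition* is defined as above, with normals $a,b$ called perpendicular when $a^{\mathsf T}Qb=0$. Partitions of a linear image $EK$ correspond to $Q$-partitions of $K$ with $Q=(E^{\mathsf T}E)^{-1}$. *Generic* means outside a proper real algebraic subset, a notion unchanged by matrix inversion. A partition is *regular* if it is a nondegenerate solution of its defining equations (see §2).

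**Theorem A** ([1, Theorems 1.6, 2.1, 2.3]). *Let $K$ be a convex $n$-polytope.*

1. *For generic $Q$, there are finitely many full $Q$-partitions.*
2. *If $n=3$, then for generic $Q$ all $Q$-partitions are regular, and their number is finite and locally constant.*

*In both cases, the matrices whose solution set has dimension at least $d\ge1$ form a set of codimension at least $d$.*

**Theorem B** ([1, Theorems 1.5, 2.8]). *For each $n\ge1$, some $n$-simplex has exactly one partition. For each $n\ge2$, some $n$-simplex has exactly three. All these partitions are full and regular.*

### What is new

We replace the three hard steps of the original proofs.

- **The third plane.** For Theorem A(2), [1] proves that a section matrix has positive principal minors, using centroid inequalities and a rotating chord. It then applies the Gale–Nikaidô theorem. We need only that the diagonals of a convex quadrilateral meet (Lemma 2).
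- **Stretching.** The rigidity argument of [1] uses a rescaled limit and an explicit chart of the orthogonal group. We put a singular matrix $Q$ into the same equations and check that the solutions are regular (Lemma 3).
- **The count three.** In [1], a triangle with exactly three partitions is found for all positive integer vertex weights. This requires a discriminant curve, an analysis of its folds, and a non-analyticity calculation at a vertex. We avoid all of this. Our stretching lemma also applies to cones, so the unweighted equilateral triangle serves in every dimension.

We keep from [1] the standard preliminaries of §2, the dimension count for Theorem A(1), and the idea of splitting weighted vertices and stretching. No result of [1] is assumed. Its stronger auxiliary statements, such as global uniqueness of the third plane, are bypassed rather than reproved. An appendix proves the other three main results announced in the introduction of [1] (Theorems 1.3, 1.4 and 1.7).

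## 2. The equations

A *mass* is a probability measure with a bounded, continuous, positive density $\rho$ on the interior of a convex polytope $K$. A *form* is an affine function. Write $s_i=\operatorname{sgn}H_i$ and $Q(f,g)=\nabla f^{\mathsf T}Q\nabla g$. Nonzero forms $H_1,\dots,H_n$ define a $Q$-partition of the mass exactly when
$$
\mathbb E s_i=0,\qquad \mathbb E s_is_j=0,\qquad Q(H_i,H_j)=0\qquad(i\ne j).\tag{1}
$$
Scale each form to have a unit coefficient vector. Then (1) is a continuous system of $n^2$ equations on the compact $n^2$-dimensional manifold $(S^n)^n$. **We allow $Q$ to be singular.**

Parallel halving hyperplanes coincide, so no two hyperplanes of a solution are parallel. Each partition therefore gives exactly $2^nn!$ solutions.

Put
$$
\langle f\rangle_i=\frac1{|\nabla H_i|}\int_{K\cap\{H_i=0\}}f\rho\,dS .
$$
Near a solution, for any form $f$ and for $g=1$ or $g=s_j$ with $j\ne i$,
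$$
\frac d{dt}\Big|_{t=0}\mathbb E\big[g\operatorname{sgn}(H_i+tf)\big]=2\langle fg\rangle_i .
$$
Indeed, take coordinates $(u,z)$ with $z=H_i$. The moving hyperplane is $z=-tf(u,0)+O(t^2)$, and $g\rho$ is continuous at $(u,0)$ for almost every $u$. Integrate in $z$ first and apply dominated convergence. Writing nearby hyperplanes as graphs over $u$ shows in the same way that these derivatives are continuous.

Thus (1) is $C^1$ near its solutions. Its linearization along $H_i+tf_i$ is
$$
\langle f_i\rangle_i=0,\tag{L1}
$$
$$
\langle f_is_j\rangle_i+\langle f_js_i\rangle_j=0,\tag{L2}
$$
$$
Q(f_i,H_j)+Q(H_i,f_j)=0.\tag{L3}
$$
The partition is *regular* if the only solutions are the rescalings $f_i\in\mathbb RH_i$. Equivalently, (1) has invertible derivative on $(S^n)^n$.

**Lemma 1.** *If all $Q_0$-partitions are regular, their number $N$ is finite. For every $Q$ near $Q_0$ there are exactly $N$ $Q$-partitions, all regular.*

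*Proof.* By the implicit function theorem, each solution for $Q_0$ has an open neighborhood containing exactly one solution for each nearby $Q$, and that solution is regular. By compactness there are finitely many such neighborhoods, and no solutions lie outside them when $Q$ is close to $Q_0$. ∎

We also use four elementary facts.

**(F1)** *A nonzero form on $\mathbb R^k$ has a constant nonzero sign on some open orthant.* Choose an orthant on which all its nonzero terms have the same sign.

**(F2)** *If a form $H$ changes sign on an open convex set, and $\operatorname{sgn}H'=\operatorname{sgn}H$ almost everywhere there, then $H'$ is a positive multiple of $H$.* By continuity, $H'$ vanishes on an open piece of $\{H=0\}$.

**(F3)** *If all $2^n$ open cells of $H_1,\dots,H_n$ meet $\operatorname{int}K$, these forms are affine coordinates with origin in $\operatorname{int}K$.* Otherwise $0$ is not interior to the convex set $(H_1,\dots,H_n)(\operatorname{int}K)$, so some nonzero linear function is nonnegative on that set. But such a function is negative on some open orthant.

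**(F4)** *Every planar mass has a partition.* Turning two perpendicular halving lines through $90^\circ$ reverses the sign of $\mathbb Es_1s_2$.

## 3. Generic finiteness

We use the following standard facts about semialgebraic sets [4, §§2.2, 2.8, 9.3].

- Projections of semialgebraic sets and derivatives of semialgebraic functions are semialgebraic.
- Semialgebraic injections preserve dimension.
- A semialgebraic set of measure zero lies in a proper algebraic set.
- For a projection of a semialgebraic set $Z$, the points whose fiber has dimension at least $d$ form a semialgebraic set of dimension at most $\dim Z-d$.

For the uniform mass on a polytope, cell volumes are semialgebraic in the coefficients of the forms. Indeed, coefficient space splits into finitely many semialgebraic pieces on which the vertex–facet incidences of a cell are fixed. On each piece the vertices are rational functions, and a triangulation gives the volume.

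Let $M=n(n+1)/2$, the dimension of the space of symmetric matrices. Let $Z$ be the semialgebraic set of pairs $(H,Q)$ solving (1), with fullness imposed in part 1. In both parts we show $\dim Z\le M$. This gives the codimension statement. It also gives generic finiteness, because a zero-dimensional semialgebraic set is finite.

### Proof of Theorem A(1)

Let $\mathcal A\subset(S^n)^n$ be the set of tuples cutting $K$ into $2^n$ equal cells, with no condition on angles. By (F3), their gradients are independent. We claim that Gram–Schmidt orthonormalization of the gradients is an injection $\mathcal A\to O(n)$.

Suppose that $H$ and $H'$ give the same frame, and inductively that $H_i'=H_i$ for $i<k$. For some $c>0$, the difference $cH_k'-H_k$ is an affine function of $H_1,\dots,H_{k-1}$. By (F1), it does not change sign on some cell $C$ of these $k-1$ forms. The positive sides of $H_k$ and $H_k'$ in $C$ are therefore nested, and each has half the volume of $C$. By (F2), $H_k'=H_k$.

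Hence $\dim\mathcal A\le n(n-1)/2$. The matrices $Q$ making a given basis orthogonal form an $n$-dimensional space, so $\dim Z\le M$. ∎

### Proof of Theorem A(2)

**Lemma 2.** *Let $D$ be a planar convex body with $0$ in its interior. If a form $f$ satisfies*
$$
\int_Df=\int_Df\operatorname{sgn}x=\int_Df\operatorname{sgn}y=0,
$$
*then $f=0$.*

*Proof.* The hypotheses say that the integrals of $f$ over adjacent quadrants of $D$ sum to zero. If $f\ne0$, one of them is nonzero by (F1), so the four integrals alternate in sign. For a unit vector $e$,
$$
\int_0^Rf(re)\,r\,dr=\frac{R^2}2\,f\!\left(\tfrac23Re\right).
$$
Integrating in polar coordinates, we find four points on the boundary of $\frac23D$, one in each quadrant, at which $f$ alternates in sign. They lie in cyclic order on a convex curve, so the two diagonals meet. But $f$ is positive on one diagonal and negative on the other, a contradiction. ∎

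(Counting sign changes after polar integration is a classical device for centroid problems; see [6, §2.4].)

Now let $H_1,H_2,H_3$ solve (1). Expanding $\prod_i(1+\varepsilon_is_i)/2$ shows that the cell with signs $\varepsilon$ has volume fraction
$$
\tfrac18\big(1+\varepsilon_1\varepsilon_2\varepsilon_3\,\mathbb Es_1s_2s_3\big).\tag{2}
$$
Both values of $\varepsilon_1\varepsilon_2\varepsilon_3$ occur near an interior point lying on exactly one plane. So all eight cells have positive volume. By (F3), we may use $(x,y,z)=(H_1,H_2,H_3)$ as coordinates, with origin inside $K$.

Apply Lemma 2 to the section $z=0$. It shows that
$$
f\longmapsto\big(\langle f\rangle_3,\langle fs_1\rangle_3,\langle fs_2\rangle_3\big)
$$
is an isomorphism from $\operatorname{span}(1,x,y)$ onto $\mathbb R^3$. Thus moving $H_3$ changes the three volume equations involving it at arbitrary rates, and leaves the other three unchanged. The same holds for $H_1$ and $H_2$, so the six volume equations have independent differentials.

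Since the three gradients are independent, moving $Q$ changes the three orthogonality equations at arbitrary rates. It does not affect the volumes. Consequently $Z$ is a $C^1$ manifold of dimension $9+6-9=6=M$.

The critical points of the projection $(H,Q)\mapsto Q$ on $Z$ are exactly the nonregular solutions. By Sard's theorem, which holds for $C^1$ maps in equal dimensions, the critical values have measure zero. They form a semialgebraic set, so they lie in a proper algebraic set. Outside that set, Lemma 1 applies. ∎

## 4. Exactly one or three partitions

### 4.1 Stretching

**Lemma 3.** *Let $\nu$ be a mass on $\mathbb R\times\mathbb R^m$, with coordinates $(x,y)$. Let $\kappa$ be a constant with $1-\kappa x>0$ in the interior of its support. Suppose that*

- *$\operatorname{sgn}x$ has mean zero and is independent of $Y=y/(1-\kappa x)$;*
- *the law $\mu$ of $Y$ is a mass with exactly $N$ partitions, all regular.*

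*Then, for all large $L$, the image of $\nu$ under $(x,y)\mapsto(Lx,y)$ has exactly $N$ partitions, all regular.*

*Proof.* Partitions of the image are $Q$-partitions of $\nu$ for $Q=\operatorname{diag}(L^{-2},1,\dots,1)$. By Lemma 1, it suffices to treat
$$
Q_0=\operatorname{diag}(0,1,\dots,1).
$$

A form $G$ on $\mathbb R^m$ lifts to the form $\widehat G=(1-\kappa x)G(Y)$, which has the same sign as $G(Y)$. Every form on $\mathbb R^{1+m}$ is uniquely $\widehat G+bx$, and
$$
Q_0(\widehat G+bx,\ \widehat{G'}+b'x)=\nabla G\cdot\nabla G'.
$$
By independence,
$$
\mathbb E[\operatorname{sgn}x\operatorname{sgn}\widehat G]=0\quad\text{for every }G.\tag{3}
$$

*The solutions.* Let $H_i=\widehat G_i+b_ix$, $0\le i\le m$, be a $Q_0$-partition. The $m+1$ vectors $\nabla G_i\in\mathbb R^m$ are pairwise orthogonal, so one vanishes, say $\nabla G_0$. Then $H_0$ depends only on $x$ and halves $\nu$, so we may take $H_0=x$. For $i\ge1$, equations (1) and (3) give
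$$
\mathbb E\Big[\operatorname{sgn}x\,\big(\operatorname{sgn}(\widehat G_i+b_ix)-\operatorname{sgn}\widehat G_i\big)\Big]=0.
$$
The integrand is nonnegative if $b_i\ge0$ and nonpositive if $b_i\le0$. It therefore vanishes almost everywhere, and (F2) gives $b_i=0$.

The remaining equations say that $(G_1,\dots,G_m)$ is a partition of $\mu$. Conversely, each partition of $\mu$ gives the $Q_0$-partition $(x,\widehat G_1,\dots,\widehat G_m)$. So there are exactly $N$.

*Their regularity.* Let $f_i=\widehat g_i+\beta_ix$ solve (L1)–(L3).

Equation (L3) for the pair $(0,i)$ reads $\nabla g_0\cdot\nabla G_i=0$. The vectors $\nabla G_1,\dots,\nabla G_m$ form a basis, so $g_0$ is constant, and (L1) makes it zero. Thus $f_0$ is a rescaling of $H_0$.

Equation (L2) for $(0,i)$ now reads $\langle f_i\operatorname{sgn}x\rangle_i=0$. Differentiating (3) gives $\langle\widehat g_i\operatorname{sgn}x\rangle_i=0$. Hence $\beta_i\langle|x|\rangle_i=0$, so $\beta_i=0$.

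Finally, the equations among the forms $\widehat G_i+t\widehat g_i$, $i\ge1$, are exactly the equations for $G_i+tg_i$ and the mass $\mu$. Regularity for $\mu$ gives $g_i\in\mathbb RG_i$. ∎

### 4.2 Two operations on weighted simplices

Give the vertices $v_j$ of a simplex positive integer weights $k_j$. The associated mass has density proportional to $\prod_j\lambda_j^{k_j-1}$ in barycentric coordinates. It is uniform when all weights are $1$.

Recall the basic property of independent gamma variables $\Gamma_j$ with shapes $k_j$ and scale $1$. Their sum $S$ is gamma with shape $\sum k_j$. It is independent of $(\Gamma_j/S)_j$, which has the density above. Our mass is therefore the law of
$$
Y=\frac1S\sum_j\Gamma_jv_j .
$$

**Coning.** Take a further independent gamma variable $\Gamma$ of shape $k$. Then $t=S/(S+\Gamma)$ is independent of $Y$. Let $c$ be its median, and put
$$
(x,y)=(1-t/c,\ tY/c).
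$$
This is the weighted simplex with base vertices $(1-1/c,\ v_j/c)$ of weights $k_j$ and apex $(1,0)$ of weight $k$. Since $Y=y/(1-x)$, Lemma 3 applies with $\kappa=1$.

**Splitting.** If $k_0\ge2$, write $\Gamma_0=\Gamma'+\Gamma''$ with independent summands of shapes $1$ and $k_0-1$. Then $t=\Gamma'/\Gamma_0$ is independent of $Y$. Let $c$ be its median, and put
$$
(x,y)=\big((t-c)\Gamma_0/S,\ Y\big).
$$
This is the weighted simplex in which $v_0$ is replaced by $(1-c,v_0)$ of weight $1$ and $(-c,v_0)$ of weight $k_0-1$. The other vertices become $(0,v_j)$. Lemma 3 applies with $\kappa=0$.

We follow each operation by a sufficiently large stretch. By Lemma 3, *both operations raise the dimension by one and preserve the property of having exactly $N$ partitions, all regular.*

*Splitting also preserves the property that all $N$ are full.* For $\kappa=0$ the lifted forms do not involve $x$. Together with $x=0$, the $N$ lifted partitions are therefore orthogonal for every $L$, and they are full by independence. Since there are only $N$ partitions, these are all of them.

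### 4.3 The equilateral triangle

The count in the next lemma is classical, and (4) is a case of Euler's equation (see [3]). We include the calculation because we need regularity.

**Lemma 4.** *The equilateral triangle has exactly three partitions, all regular.*

*Proof.* Let the side length be $1$. Pairs of perpendicular halving lines are parametrized by their inclination $\theta$ to the base, modulo $90^\circ$. Rotating the triangle by $120^\circ$ shifts $\theta$ by $30^\circ$, so we may assume $30^\circ\le\theta\le60^\circ$. Put
$$
u=\sqrt3\cot\theta,\qquad v=\sqrt3\tan\theta,\qquad w=u+v=\frac{2\sqrt3}{\sin2\theta}.
$$
Then $u,v\in[1,3]$ and $uv=3$.

A triangle with base $p$ and base angles $\alpha,\beta$ has relative area $2p^2/(\sqrt3\cot\alpha+\sqrt3\cot\beta)$. So the two halving lines cut off corner triangles at opposite ends of the base, with bases
$$
p=\tfrac12\sqrt{1+u},\qquad q=\tfrac12\sqrt{1+v}.
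$$
These corners fit in the triangle, because their sides $p,\frac1{2p}$ and $q,\frac1{2q}$ are at most $1$. They overlap in a triangle with base $p+q-1>0$ and base angles $\theta$ and $90^\circ-\theta$. Its relative area is $A=2(p+q-1)^2/w$. Thus $A=\frac14$ exactly when
$$
\sqrt{1+u}+\sqrt{1+v}=2+\sqrt{w/2}.\tag{4}
$$
The square of the left side minus the square of the right side is
$$
\frac{w-4}2+2\big(\sqrt{4+w}-\sqrt{2w}\big)
=(w-4)\left(\frac12-\frac2{\sqrt{4+w}+\sqrt{2w}}\right).
$$
The last factor is positive because $w>2$. Hence $A-\frac14$ is $w-4$ times a smooth positive function. It vanishes only at $\theta=30^\circ$ and $\theta=60^\circ$, with nonzero one-sided derivative. So the partitions are $\theta=0^\circ,30^\circ,60^\circ$.

Equations (L1) and (L3) say that both lines remain halving and turn at the same rate. Up to rescaling, they allow only a variation of $\theta$, and the nonzero derivative shows that (L2) excludes it. ∎

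### 4.4 Proof of Theorem B

*One partition.* A segment with weights $(1,n)$ has exactly one partition, its median. It is full, and it is regular by (L1). Split $n-1$ times to obtain a uniform $n$-simplex.

*Three partitions.* For $n=2$, use Lemma 4. For $n\ge3$, cone an equilateral triangle centered at the origin, giving the apex weight $n-2$. The resulting tall weighted pyramid has exactly three partitions, all regular.

The pyramid has three mirror planes through its axis. For each mirror, project the mass orthogonally onto it and quarter the projection by (F4). Extend the two lines to planes perpendicular to the mirror. The mirror halves each of the four pieces, so we obtain a full partition containing that mirror.

No two mirrors are perpendicular, so these three full partitions are distinct. They are therefore all the partitions of the pyramid. Split the apex $n-3$ times to obtain a uniform $n$-simplex. ∎

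Coning with weight $1$, together with Lemma 1, also gives a statement not contained in [1].

**Corollary.** *If some $m$-simplex has exactly $N$ partitions, all regular, then so does every simplex in a nonempty open set of $n$-simplices, for each $n\ge m$.*

## Appendix. The symmetric cases

These proofs follow the constructions of [1], with two shortcuts. Symmetry replaces the Dirichlet calculation in Theorem C, and a characteristic function replaces the dissection in Step 1 of Theorem D.

**Theorem C** ([1, Theorem 1.3]). *If the binary expansion of $n+1$ has at most three ones, the regular $n$-simplex has a full partition.*

*Proof.* Use the simplex $\{\lambda\ge0,\ \sum\lambda_j=1\}$ in $\mathbb R^{n+1}$. Arrange the coordinates as the leaves of $r\le3$ perfect binary trees. At each of the $n+1-r$ internal nodes, take the cut "left sum equals right sum". The normals are orthogonal to one another and to all vectors that are constant on each tree.

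Tree automorphisms preserve volume and the $r$ tree sums. They permute the cells transitively, since swapping subtrees can put the larger sum on the left at every node. So the sign vector is uniform and independent of the tree sums.

The tree sums describe an orthogonal projection of dimension $r-1\le2$. Complete the partition by pulling back no cut, a median point, or a quartering from (F4). ∎

**Theorem D** ([1, Theorems 1.4, 1.7]). *The partitions of a regular tetrahedron through its centroid form three circles with one common point, and each circle contains exactly one full partition. A tetrahedron has a full partition through its centroid if and only if four edges forming a cycle have equal length. It then has three if it is regular, and one otherwise.*

*Proof.* Let $X=(x,y,z)$ be uniform on the regular tetrahedron
$$
|x+y|-1\le z\le1-|x-y|,
$$
whose vertices $v_j$ are the sign vectors with product $1$. In Steps 1–4 we do not assume perpendicularity.

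*Step 1: the plane $q\cdot X=0$ halves if and only if $q_1q_2q_3=0$.* The sign of $q\cdot X$ is distributed as that of $W=\sum k_jE_j$, where $k_j=q\cdot v_j$ and the $E_j$ are independent standard exponentials. The elementary symmetric functions of the $k_j$ satisfy $e_1=0$ and $e_3=\frac13\sum k_j^3=8q_1q_2q_3$. With $\varphi(t)=\prod_j(1-ik_jt)^{-1}$, the inversion formula [5] gives
$$
\mathbb E\operatorname{sgn}W=\frac2\pi\int_0^\infty\frac{\operatorname{Im}\varphi(t)}t\,dt
=-\frac{2e_3}\pi\int_0^\infty t^2|\varphi(t)|^2\,dt .
$$

*Step 2: two such halving planes quarter if and only if their normals $q,r$ are orthogonal.* Put $F(q,r)=\mathbb E[\operatorname{sgn}(q\cdot X)\operatorname{sgn}(r\cdot X)]$. The integrand is even, so we may multiply $X$ by a random sign. Its law is then invariant under all signed permutations of coordinates.

If $q$ and $r$ lie in a common coordinate plane, let $q'$ be the quarter-turn of $q$ in that plane. Then $F(q,q')=F(q',-q)=-F(q,q')$, so $F(q,q')=0$. The monotonicity argument of Lemma 3 shows that $F(q,\alpha q+\beta q')$ vanishes only for $\alpha=0$.

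Otherwise we may take $q=(a,b,0)$ and $r=(c,0,d)$. Averaging over the signs of $y$ and $z$ gives
$$
F(q,r)=\operatorname{sgn}(ac)\Pr\big(|ax|>|by|,\ |cx|>|dz|\big),
$$
which vanishes exactly when $ac=q\cdot r=0$.

*Step 3: the circles.* Among three orthogonal normals, each with a zero coordinate, one lies on a coordinate axis. Otherwise each has exactly two nonzero coordinates, and orthogonality forces all three into the same coordinate plane. The other two normals may rotate freely about the axis. This gives three circles, which meet only at the coordinate frame.

*Step 4: fullness.* Consider the circle containing the plane $z=0$. By (2), fullness means that $\operatorname{sgn}z$ integrates to zero over the wedge $\theta<\arg(x+iy)<\theta+90^\circ$, where $0\le\theta<90^\circ$. Its integral over the vertical chord at $(x,y)$ has the sign of $|x+y|-|x-y|$, which is the sign of $xy$. The wedge integral is therefore strictly decreasing in $\theta$. It vanishes at $45^\circ$ by the symmetry $(x,y,z)\mapsto(-x,y,-z)$.

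*Step 5: arbitrary tetrahedra.* By affine invariance, every tetrahedron has exactly three triples of planes through its centroid with eight equal cells, one for each pair of opposite edges. Let $2u$ and $2v$ be these edges, and let $w$ join their midpoints. The three planes meet pairwise in lines with directions $u,v,w$. They are perpendicular exactly when $u,v,w$ are, that is, when the four remaining edges $w\pm u\pm v$ have equal length.

Any two of the three four-cycles share an edge and together contain all six edges. So if two triples are orthogonal, the tetrahedron is regular and all three are. ∎
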